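\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Triangulations of Every Surface Admit\\ Dominating Sets of Size $2(n+1)/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $n$-vertex triangulation of a closed surface has a dominating set of size at most $2(n+1)/7$, whatever the genus. The best previous bound for all surfaces was $n/3$, due to Furuya and Matsumoto~\cite{FM}. Christiansen, Rotenberg and Rutschmann~\cite{CRR} had reached the ratio $2/7$ in the plane, through a long case analysis.

Our proof is short and uses no topology. It applies to every connected, locally connected graph in which each edge lies in two triangles, and so to triangulated closed manifolds of every dimension at least two. For this class of graphs the ratio $2/7$ is optimal.

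The main idea is to apply the Gallai--Edmonds structure theorem twice: first to pair up the vertices, and then to pair up the pairs. The proof yields a polynomial-time algorithm. We do not reach the ratio $1/4$ conjectured by Matheson and Tarjan~\cite{MT} for the plane.
\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G$ \emph{dominates} a set $U$ if $U$ is contained in the closed neighbourhood $N[S]$. The \emph{domination number} $\gamma(G)$ is the least size of a set that dominates all vertices. All graphs in this paper are finite and simple, and $n$ is the number of vertices. A \emph{triangulation} of a closed surface is a graph embedded in it so that every face is a disc bounded by a triangle.

Matheson and Tarjan~\cite{MT} proved $\gamma(G)\le n/3$ for plane triangulations. They found examples with $\gamma(G)=n/4$, and conjectured that $n/4$ is an upper bound for large $n$. \v{S}pacapan~\cite{Spa} lowered the ratio $1/3$ to $17/53$. Christiansen, Rotenberg and Rutschmann~\cite{CRR} then proved $\gamma(G)\le 2n/7$ for $n>10$. Both improvements work with a plane drawing, and the proof in~\cite{CRR} examines a long list of configurations along the outer face.

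On other surfaces, even $n/3$ took time. Plummer and Zha~\cite{PZ} proved it for the projective plane. Honjo, Kawarabayashi and Nakamoto~\cite{HKN} proved it for the torus, the Klein bottle and locally planar triangulations. Finally, Furuya and Matsumoto~\cite{FM} proved it for all closed surfaces. To our knowledge, their bound has not been improved. One can reduce a surface to spheres by cutting it open, as Liu and Pelsmajer~\cite{LP} do, but the resulting error term grows with the genus, and the genus may be quadratic in $n$. Table~\ref{tab:bounds} summarises the known bounds.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Class of graphs & Bound on $\gamma$\\
\midrule
Matheson \& Tarjan~\cite{MT} & Plane triangulations & $n/3$\\
\v{S}pacapan~\cite{Spa} & Plane triangulations, $n>6$ & $17n/53$\\
Christiansen et al.~\cite{CRR} & Plane triangulations, $n>10$ & $2n/7$\\
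Plummer \& Zha~\cite{PZ} & Projective plane & $n/3$\\
Honjo et al.~\cite{HKN} & Torus, Klein bottle, locally planar & $n/3$\\
Furuya \& Matsumoto~\cite{FM} & All closed surfaces & $n/3$\\
\midrule
New & All closed surfaces & $2(n+1)/7$\\
New & Quasi-triangulations (optimal ratio) & $2(n+1)/7$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the domination number of triangulations.}
\label{tab:bounds}
\end{table}

We show that the ratio $2/7$ does not depend on planarity. It follows from two local properties of a triangulation, and it is exactly the best ratio that these two properties imply.

\subsection{Our contributions}

\begin{definition}[Quasi-triangulation]
A \emph{quasi-triangulation} is a connected graph on at least two vertices in which
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item every edge lies in at least two triangles, and
\item the open neighbourhood of every vertex induces a connected subgraph.
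\end{enumerate}
\end{definition}

For example, a connected graph in which every neighbourhood induces a $2$-connected subgraph is a quasi-triangulation. Such graphs are called \emph{locally $2$-connected}.

\paragraph{Upper bounds.}

\begin{theorem}\label{thm:main}
Every quasi-triangulation $G$ on $n$ vertices satisfies $\gamma(G)\le 2(n+1)/7$.
\end{theorem}

\begin{corollary}\label{cor:surfaces}
Every $n$-vertex triangulation of a closed surface, orientable or not, has a dominating set of size at most $2(n+1)/7$. So does the graph of every simplicial triangulation of a compact connected manifold of dimension at least three, with or without boundary.
\end{corollary}

\begin{proof}
For surfaces we may assume $n\ge4$. The two faces at an edge are then distinct triangles, and the faces around a vertex give a cycle through its neighbours. In dimension at least three, every edge lies in a tetrahedron and every vertex link is connected. In both cases the graph is a quasi-triangulation.
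\end{proof}

\paragraph{Lower bounds.}
The octahedron attains equality in Theorem~\ref{thm:main}. The ratio cannot be improved for large $n$ either. Our building block is the $7$-vertex graph that is used in~\cite{CRR} to construct near-triangulations of large domination number.

\begin{proposition}\label{prop:lower}
For every $k\ge1$ there is a connected, locally $2$-connected graph with $7k$ vertices and domination number $2k$.
\end{proposition}

\begin{proof}
Take an octahedron on $a_1,a_2,a_3,c_1,c_2,c_3$ whose non-edges are the pairs $a_ic_i$. Add a vertex $d$ adjacent to $a_1,a_2,a_3$. Take $k$ disjoint copies, and make all $3k$ vertices named $a_i$ pairwise adjacent.

The neighbourhood of $d$ is a triangle and that of $c_i$ is a $4$-cycle. The neighbourhood of $a_1$ consists of a clique containing $a_2a_3$ and the paths $a_2da_3$ and $a_2c_3c_2a_3$. By symmetry, the graph is locally $2$-connected.

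The vertices $d,c_1,c_2,c_3$ have no neighbours outside their copy, and no single vertex dominates all four. So each copy contains two vertices of any dominating set. Conversely, $\{a_1,a_2\}$ dominates its copy.
\end{proof}

For $k\ge2$ these graphs do not triangulate a surface. They show that a proof of the Matheson--Tarjan conjecture has to use more than local $2$-connectivity.

We do not prove that conjecture, and we do not improve the ratio in the plane. After rounding down, our bound agrees with that of~\cite{CRR} unless $n\equiv3,6\pmod 7$, when it is larger by one. The results of~\cite{CRR} also cover $3$-connected near-triangulations, which need not satisfy (a).

\paragraph{Algorithm.}
The dominating set of Theorem~\ref{thm:main} can be computed in polynomial time, without an embedding. See Section~\ref{sec:algo}.

\subsection{Further related work}

King and Pelsmajer~\cite{KP} verified the Matheson--Tarjan conjecture for maximum degree six. Liu and Pelsmajer~\cite{LP} obtained the asymptotic ratio $1/6$ on a fixed surface when boundedly many vertices have degree other than six.

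Several of our ingredients have precedents. Tokunaga~\cite{Tok} dominates maximal outerplanar graphs by a set that meets every $4$-cycle, and these $4$-cycles are our diamonds. Choosing a vertex that makes three others superfluous is a standard step behind the bound of Chv\'atal and McDiarmid~\cite{CM} and Tuza~\cite{Tuza} on transversals of $3$-uniform hypergraphs. Section~\ref{sec:gain} extends this step. Factor-critical graphs appear in covering problems in Gallai's theorem on colour-critical graphs and its generalisations by Stehl\'ik~\cite{Ste} and Seb\H{o}~\cite{Seb}. Berger and Holzman~\cite{BH} apply the Gallai--Edmonds decomposition to the $3$-set cover problem.

\section{Main Techniques}

\subsection{Diamonds}

An \emph{apex} of an edge is a common neighbour of its ends. In a quasi-triangulation every edge has at least two apexes. For each edge $e$ that we use, we will select two of them.

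\begin{definition}[Diamond]
The \emph{diamond} $D(e)$ consists of the two ends of $e$ and its two selected apexes. For a set $X$ of edges, put $V(X)=\bigcup_{e\in X}D(e)$, and let $\gamma(X)$ be the least size of a vertex set that dominates all ends of the edges in $X$.
\end{definition}

Each of the four vertices of $D(e)$ dominates both ends of $e$. So if two diamonds meet, one vertex takes care of both edges.

\begin{definition}[Intersection graph]
The graph $L(X)$ has vertex set $X$. Distinct $e,f\in X$ are adjacent in $L(X)$ if $D(e)\cap D(f)\neq\emptyset$.
\end{definition}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We obtain
\begin{equation}\label{eq:matching}
\gamma(X)\le
\begin{cases}
|X|/2 & \text{if $L(X)$ has a perfect matching,}\\
(|X|+1)/2 & \text{if $L(X)$ is factor-critical.}
\end{cases}
\end{equation}

\subsection{The surplus}

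Our aim is the inequality $7\gamma(X)\le2|V(X)|$. We compare it with \eqref{eq:matching} using the following quantity.

\begin{definition}[Surplus]
The \emph{surplus} of $X$ is $\sigma(X)=4|V(X)|-7|X|$.
\end{definition}

The first bound in \eqref{eq:matching} is good enough when $\sigma(X)\ge0$, and the second when $\sigma(X)\ge7$. Note that $\sigma(X)$ and $|X|$ have the same parity.

\subsection{Tools from matching theory}

Besides the theorems of Hall and Tutte, we use the following form of the Gallai--Edmonds theorem. See~\cite[Chapter~3]{LPbook}.

\begin{theorem}[Gallai--Edmonds]\label{thm:GE}
Every graph $H$ has a vertex set $A$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every even component of $H-A$ has a perfect matching, and every odd component of $H-A$ is factor-critical;
\item every nonempty $A'\subseteq A$ has neighbours in at least $|A'|+1$ odd components of $H-A$.
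\end{enumerate}
\end{theorem}

By (ii) and Hall's theorem, the vertices of $A$ can be assigned to distinct odd components in which they have neighbours.

\section{A sketch of the full proof}

We prove a more general statement, which has no additive term.

\begin{theorem}\label{thm:precise}
Let $G$ be a quasi-triangulation, and let $U$ be a vertex set such that $G-U$ has an edge. Then $U$ is dominated by a set of at most $\frac27|N[U]|$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:precise}]
Choose a triangle $abc$ of $G$ and add a new vertex $d$ adjacent to $a,b,c$. The result is again a quasi-triangulation. Let $U$ consist of all its vertices other than $a,b,c$. By Theorem~\ref{thm:precise}, some set $S$ of size at most $2(n+1)/7$ dominates $U$. If $d\in S$, replace $d$ by $a$. Now $S$ still dominates $U$ and contains one of $a,b,c$, so it dominates $G$.
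\end{proof}

The proof of Theorem~\ref{thm:precise} runs as follows.
\begin{enumerate}[itemsep=1pt]
\item Use the Gallai--Edmonds theorem in $G[U]$ to cover $U$ by a suitable edge set $F$. We then prove $7\gamma(X)\le 2|V(X)|$ for \emph{all} $X\subseteq F$, by induction on $|X|$.
\item Only three small configurations lower the surplus. If many of them share a vertex, choose that vertex and apply induction. Otherwise $\sigma(X)\ge0$.
\item If $|X|$ is odd and $\sigma(X)<7$, then $X$ is a matching of three or five edges that covers all its selected apexes. A lexicographic choice of $F$ makes such sets cheap to dominate.
\item Apply the Gallai--Edmonds theorem to $L(X)$. Odd components of small surplus are cheap by induction. The other odd components can either all be matched, or some of them pay for themselves and for all their neighbours.
\end{enumerate}

\section{Setting up}\label{sec:setup}

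Fix $G$ and $U$ as in Theorem~\ref{thm:precise}, and fix an edge $e_0$ of $G-U$.

\subsection{Ordering the edges}

Form an auxiliary graph on $E(G)$ by joining two edges if they lie in a common triangle. By (b), all edges at one vertex belong to the same component of this graph. Since $G$ is connected, so is the auxiliary graph. Order $E(G)$ by distance from $e_0$ in it, breaking ties arbitrarily.

Then every edge $xy\ne e_0$ has an \emph{early apex}: an apex $w$ such that $xw$ or $yw$ precedes $xy$.

\subsection{The edge cover}

Apply Theorem~\ref{thm:GE} to $G[U]$ to obtain $A\subseteq U$. Call the vertices of $I=U\setminus A$ \emph{inner}, and put $B=V(G)\setminus I$. If $K$ is a component of $G[I]$, then $N[K]\subseteq K\cup B$.

\begin{lemma}\label{lem:spokes}
For each odd component $K$ of $G[I]$ we can choose a triangle $u_Ka_Kb_K$, with $u_K\in K$ and $a_K,b_K\in B$, so that every vertex of $A$ occurs as some $a_K$.
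\end{lemma}

\begin{proof}
We first choose $a_K\in B$ with a neighbour in $K$ and a neighbour outside $K$. Assign the vertices of $A$ to distinct odd components in which they have neighbours. By Theorem~\ref{thm:GE}(ii), each of them also has a neighbour in a second component.

Now let $K$ be an odd component that received no vertex. Suppose every vertex of $N[K]\setminus K$ has all its neighbours in $K$. As $G$ is connected, every edge of $G$ then has an end in $K$. This is false for $e_0$, so a suitable $a_K$ exists.

The neighbourhood of $a_K$ is connected, so it contains an edge $u_Kb_K$ with $u_K\in K$ and $b_K\notin K$. Then $b_K\in B$.
\end{proof}

We call the edges $u_Ka_K$ \emph{spokes}. For the spoke $u_Ka_K$ we select the apex $b_K$ and any other apex.

Delete all the vertices $u_K$ from $G[I]$. By Theorem~\ref{thm:GE}(i), the remaining graph has a perfect matching. Let $M$ be its lexicographically first perfect matching. This means that for any other perfect matching $M'$, the first edge of the symmetric difference $M\mathbin{\triangle}M'$ lies in $M$. For each edge of $M$ we select an early apex and any other apex.

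Let $F$ consist of $M$ and the spokes. Every vertex of $U$ is an end of an edge of $F$. Every edge of $F$ has an inner end, so $V(F)\subseteq N[U]$. Theorem~\ref{thm:precise} therefore follows from the case $X=F$ of the next statement.

\begin{proposition}\label{prop:induction}
Every $X\subseteq F$ satisfies $7\gamma(X)\le2|V(X)|$.
\end{proposition}

\subsection{Toolbox: Small closed sets}

\begin{definition}[Closed set]
A set $X\subseteq M$ is \emph{closed} if $|V(X)|=2|X|$, that is, if all selected apexes of its edges are ends of its edges.
\end{definition}

The next lemma is the only place where the order of the edges matters.

\begin{lemma}\label{lem:closed}
If $X\subseteq M$ is closed and $|X|\in\{3,5\}$, then $\gamma(X)\le(|X|-1)/2$.
\end{lemma}

\begin{proof}
Put $Y=V(X)$, so that $X$ is a perfect matching of $G[Y]$. Let $xy$ be the first edge of $G[Y]$. Its early apexes lie outside $Y$. Since $X$ is closed, $xy\notin X$. If a perfect matching $X'$ of $G[Y]$ contained $xy$, then $(M\setminus X)\cup X'$ would be lexicographically earlier than $M$. Hence $G[Y]-x-y$ has no perfect matching.

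By Tutte's theorem and parity, there is a set $S$ with $\{x,y\}\subseteq S\subseteq Y$ such that $G[Y]-S$ has at least $|S|$ odd components. Take $S$ maximal. Then there is no even component, since we could move one of its vertices to $S$. As $X$ is a perfect matching, there are exactly $|S|$ components, each is joined to $S$ by exactly one edge of $X$, and no edge of $X$ lies within $S$.

If an edge of $X$ has an end in a component $C$, its diamond lies in $C\cup S$. We need two observations on small components.
\begin{itemize}[itemsep=1pt]
\item If $|C|=1$, its diamond contains three vertices of $S$, and these induce a connected subgraph. In particular $|S|\ge3$.
\item Let $C=\{u,p,q\}$, where $ua,pq\in X$ and $a\in S$. If both selected apexes of $ua$ lie in $C$, then $a$ dominates $C$, and we put $r_C=a$. Otherwise $u$ has at least two neighbours in $S$, and we let $r_C$ be an apex of $pq$ in $S$. If $|S|=2$, then $r_C$ dominates $C$. If $|S|=3$, then $r_C$ together with any other vertex of $S$ dominates $C$.
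\end{itemize}

Suppose $|X|=3$. Component sizes $(1,3)$ would give $|S|=2$, which the first observation excludes. So the sizes are $(1,1,1)$ and $|S|=3$. All three diamonds contain $S$, and $\gamma(X)=1$.

Suppose $|X|=5$. The sizes $(1,7)$ are excluded in the same way, and five possibilities remain.
\begin{description}[itemsep=2pt]
\item[Sizes $(1,1,1,1,1)$.] The five diamonds each contain three of the five vertices of $S$. So some vertex of $S$ lies in at least three diamonds. At most two diamonds miss it, and each contains three of the other four vertices of $S$. One more vertex meets them.

\item[Sizes $(1,1,1,3)$.] The diamonds of the three singletons each miss one of the four vertices of $S$, so they have a common vertex. The other two diamonds lie in a set of seven vertices, so they meet.

\item[Sizes $(1,1,5)$.] Here $|S|=3$. The vertex $a\in S$ that is matched into the large component lies in its own diamond and in those of both singletons. The at most two diamonds that miss $a$ lie in a set of seven vertices, so one more vertex meets them.

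\item[Sizes $(1,3,3)$.] Here $|S|=3$. Choose two vertices of $S$ that include $r_C$ for both components $C$ of size three. They dominate these components. By the first observation, they also dominate the singleton and $S$.

\item[Sizes $(3,5)$.] Here $S=\{x,y\}$. Let $C$ be the smaller component. Since $xy$ is an edge, $r_C$ dominates $C\cup S$. Consider the three edges of $X$ with an end in the larger component. Those of their diamonds that miss $r_C$ lie in a set of six vertices. If there are at most two such diamonds, one vertex meets them. If there are three, the three edges form a closed set, and one vertex suffices by the case $|X|=3$.\qedhere
\end{description}
\end{proof}

\section{The Proof}\label{sec:proof}

We prove Proposition~\ref{prop:induction} by induction on $|X|$. It holds for $X=\emptyset$. Let $X\subseteq F$ be nonempty, and assume that it holds for all proper subsets of $X$.

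\subsection{Problematic pieces}

Put $B_X=B\cap V(X)$. For a component $K$ of $G[I]$, let $X_K$ be the set of edges of $X$ with an end in $K$, and put $I_K=K\cap V(X)$. The nonempty sets $X_K$ are the \emph{pieces} of $X$. They partition $X$.

The diamonds of $X_K$ lie in $K\cup B$. So a vertex of $I_K$ occurs in no diamond of another piece, and
\begin{equation}\label{eq:split}
\sigma(X)=4|B_X|+\sum_K\bigl(4|I_K|-7|X_K|\bigr).
\end{equation}

A piece with $j$ edges contains at most one spoke, and the inner ends of its edges are distinct. Hence $|I_K|\ge2j-1$, and equality requires a spoke. If $|I_K|\ge2j$, the piece contributes a positive amount to \eqref{eq:split}. If $|I_K|=2j-1$, it contributes $j-4$.

\begin{definition}[Problematic piece]
For $j\in\{1,2,3\}$, a piece $X_K$ is \emph{problematic of type $j$} if $|X_K|=j$ and $|I_K|=2j-1$.
\end{definition}

Let $t_j$ be the number of problematic pieces of type $j$. Then \eqref{eq:split} gives
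\begin{equation}\label{eq:surplus}
\sigma(X)\ge4|B_X|-(3t_1+2t_2+t_3).
\end{equation}

\subsection{A vertex of large gain}\label{sec:gain}

For $P\subseteq V(X)$, let $X^P$ be the set of edges of $X$ whose diamonds miss $P$. We say that $P$ \emph{frees} the vertices of $V(X)\setminus V(X^P)$. In particular, $P$ frees its own vertices. The \emph{profit} of $P$ is
\[
2\,|V(X)\setminus V(X^P)|-7|P|.
\]
If a nonempty set $P$ has nonnegative profit, we are done, since induction gives
\[
7\gamma(X)\le7|P|+7\gamma(X^P)\le7|P|+2|V(X^P)|\le2|V(X)|.
\]

Fix $b\in B_X$ and start with $P=\{b\}$. The vertex $b$ itself contributes $2-7=-5$ to the profit. For each problematic piece we now define its \emph{gain at $b$}. In some cases we also add one vertex to $P$ on behalf of the piece. In all cases not listed, the gain is zero.

Let $s$ denote the spoke of the piece and $u$ its inner end. Recall that $D(s)$ contains at least two vertices of $B$, and therefore at most one inner vertex besides $u$.

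\begin{description}[itemsep=3pt]
\item[Type 1.] Here $I_K=\{u\}$, and $D(s)$ has three vertices in $B$. If $b\in D(s)$, then $u$ is freed, and the gain is $2$.

\item[Type 2.] Here $X_K=\{s,f\}$ and $|I_K|=3$, so $D(f)$ has a vertex in $B$.
\begin{itemize}[itemsep=0pt]
\item If $b\in D(s)\cap D(f)$, all of $I_K$ is freed. The gain is $6$.
\item If $b\in D(f)\setminus D(s)$, an end of $f$ outside $D(s)$ is freed. The gain is $2$.
\item If $b\in D(s)\setminus D(f)$, add a vertex of $D(f)\cap B$ to $P$. This vertex and all of $I_K$ are freed. The gain is $2+6-7=1$.
\end{itemize}

\item[Type 3.] Here $X_K=\{s,f,g\}$ and $|I_K|=5$.
\begin{itemize}[itemsep=0pt]
\item Suppose $D(f)$ and $D(g)$ meet. If $b\in D(s)$, add a vertex of $D(f)\cap D(g)$ to $P$. All of $I_K$ is freed. The gain is $10-7=3$.
\item Suppose $D(f)$ and $D(g)$ are disjoint. Together they then have at least three vertices in $B$. If $b\in D(f)$, an end of $f$ outside $D(s)$ is freed, and likewise for $g$. In both cases the gain is $2$.
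\end{itemize}
\end{description}

The sets $I_K$ are disjoint. If several pieces add the same vertex to $P$, the profit is only larger than we have counted. So the final set $P$ has profit at least the sum of all gains at $b$, minus $5$. Thus we are done if the gains at some vertex sum to at least $5$.

\paragraph{Conclusion.} We may assume that the gains at each vertex of $B_X$ sum to at most $4$.

\subsection{Small surplus}\label{sec:small}

\begin{lemma}\label{lem:surplus}
We have $\sigma(X)\ge0$. If $X$ contains a spoke, then $\sigma(X)\ge6$.
\end{lemma}

\begin{proof}
A gain of $6$ no longer occurs. So each piece of type 2 has gain $2$ at one vertex or more, and gain $1$ at two further vertices or more. Summed over $B_X$, the gains of a piece of type 1, 2 or 3 are therefore at least $6$, $4$ or $6$, respectively. It follows that
\begin{equation}\label{eq:gains}
6t_1+4t_2+6t_3\le4|B_X|.
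\end{equation}
Together with \eqref{eq:surplus}, this gives $\sigma(X)\ge2|B_X|\ge0$.

If $X$ contains a spoke, then $|B_X|\ge2$. If $|B_X|\ge3$, we get $\sigma(X)\ge6$. Suppose $|B_X|=2$. Pieces of types 1 and 2 involve at least three vertices of $B$, so $t_1=t_2=0$. By \eqref{eq:gains}, $t_3\le1$, and \eqref{eq:surplus} gives $\sigma(X)\ge7$.
\end{proof}

Now suppose that $|X|$ is odd and $\sigma(X)<7$. By parity $\sigma(X)\le5$, so Lemma~\ref{lem:surplus} shows that $X\subseteq M$. Write $|V(X)|=2|X|+r$ with $r\ge0$. Then
\[
\sigma(X)=|X|+4r\le5.
\]
A single edge has $r=2$. Hence $r=0$ and $|X|\in\{3,5\}$. So $X$ is closed, and Lemma~\ref{lem:closed} gives
\[
7\gamma(X)\le\tfrac72(|X|-1)\le4|X|=2|V(X)|.
\]

\paragraph{Conclusion.} We may assume that $\sigma(X)\ge0$, and that $\sigma(X)\ge7$ if $|X|$ is odd.

\subsection{Matching the diamonds}\label{sec:match}

Apply Theorem~\ref{thm:GE} to $L(X)$, and call the resulting set $T\subseteq X$. An odd component $Z$ of $L(X)-T$ is \emph{rich} if $\sigma(Z)\ge7$, and \emph{poor} otherwise.

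By the last conclusion, a poor component $Z$ is a proper subset of $X$. Induction gives $14\gamma(Z)\le4|V(Z)|<7(|Z|+1)$. Since $|Z|$ is odd,
\begin{equation}\label{eq:poor}
\gamma(Z)\le(|Z|-1)/2\qquad\text{for every poor component $Z$.}
\end{equation}

Let $H$ be the bipartite graph between $T$ and the odd components, in which $e\in T$ is joined to $Z$ if $e$ has a neighbour in $Z$ in the graph $L(X)$. By Theorem~\ref{thm:GE}, $H$ has a matching that covers $T$.

\subsubsection{All rich components can be matched}

Suppose some matching of $H$ covers all rich components. Enlarge it along augmenting paths to a maximum matching. This matching still covers all rich components, and it also covers $T$.

If $e\in T$ is matched to $Z$, then $L(Z\cup\{e\})$ has a perfect matching, because $L(Z)$ is factor-critical. The even components have perfect matchings too. What remains of $X$ is a union of poor components. By \eqref{eq:matching} and \eqref{eq:poor}, $\gamma(X)\le|X|/2$. As $\sigma(X)\ge0$, we obtain
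\[
7\gamma(X)\le\tfrac72|X|\le2|V(X)|.
\]

\subsubsection{The rich components cannot all be matched}

Otherwise, by Hall's theorem, there is a set $\mathcal R$ of rich components whose neighbourhood $T'$ in $H$ satisfies $|T'|<|\mathcal R|$. Take $\mathcal R$ minimal, and fix $Z_0\in\mathcal R$. By minimality and Hall's theorem, $\mathcal R\setminus\{Z_0\}$ can be matched into $T'$. Since $|T'|\le|\mathcal R|-1$, this matching uses all of $T'$.

Put $W=T'\cup\bigcup_{Z\in\mathcal R}Z$. Apply \eqref{eq:matching} to $Z_0$, and to each other $Z\in\mathcal R$ together with its partner in $T'$. As these components are rich,
\[
7\gamma(W)\le\sum_{Z\in\mathcal R}\tfrac72(|Z|+1)\le2\sum_{Z\in\mathcal R}|V(Z)|.
\]

In $L(X)$, all neighbours of a component $Z\in\mathcal R$ lie in $Z\cup T'$. So the sets $V(Z)$ with $Z\in\mathcal R$ are pairwise disjoint, and they are disjoint from $V(X\setminus W)$. Induction applied to $X\setminus W$ gives
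\[
7\gamma(X)\le7\gamma(W)+7\gamma(X\setminus W)
\le2\sum_{Z\in\mathcal R}|V(Z)|+2|V(X\setminus W)|\le2|V(X)|.
\]
This completes the proof of Proposition~\ref{prop:induction}, and hence of Theorems~\ref{thm:precise} and~\ref{thm:main}.\qed

\section{A polynomial time algorithm}\label{sec:algo}

\begin{theorem}
Given a quasi-triangulation on $n$ vertices, a dominating set of size at most $2(n+1)/7$ can be found in polynomial time.
\end{theorem}

\begin{proof}
Maximum matchings and the set in Theorem~\ref{thm:GE} can be computed in polynomial time~\cite{Edm,LPbook}. To find $M$, scan the edges in order and keep an edge whenever it extends, together with the edges already kept, to a perfect matching. Thus the construction in Section~\ref{sec:setup} takes polynomial time.

We then follow Section~\ref{sec:proof} recursively, starting with $X=F$. A call on a nonempty set $X$ performs the first of the following steps that applies.
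\begin{enumerate}[itemsep=1pt]
\item If the gains at some vertex sum to at least $5$, build $P$ as in Section~\ref{sec:gain} and recurse on $X^P$.
\item If $|X|$ is odd and $\sigma(X)<7$, then $|V(X)|\le10$. Find the vertices given by Lemma~\ref{lem:closed} by exhaustive search.
\item Otherwise proceed as in Section~\ref{sec:match}. Recurse on the unmatched poor components in the first case, and on $X\setminus W$ in the second. The set $\mathcal R$ is found by discarding rich components one at a time, as long as the remaining ones cannot all be matched.
\end{enumerate}
Each call does a polynomial amount of work and recurses only on pairwise disjoint proper subsets of its input. Hence there are at most $2|F|=O(n)$ calls with nonempty input.
\end{proof}

\end{document}
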